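# Radial perturbations in the two-dimensional Ising model: exact Fredholm exponents and proof of the gap-exponent relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical two-dimensional Ising model with a rotation-symmetric modulation of the radial couplings, in the extreme anisotropic limit. For arbitrary positive couplings, the magnetization at the centre of a disc equals the spin correlation on the conformally transformed strip, up to a factor bounded by an absolute constant. The gap-exponent relation conjectured by Karevski, Turban and Iglói follows for all marginal radial perturbations. The magnetic and thermal exponents of the radial Fredholm defect are obtained exactly. They are strictly larger than the Hilhorst–van Leeuwen values proposed earlier, which are shown to be the smallest possible at a given mean amplitude.

## 1. Introduction

A thermal perturbation of the two-dimensional Ising model that decays as the inverse of the distance is marginal, and produces continuously varying local exponents [1]. The radial form of this Hilhorst–van Leeuwen (HvL) defect is sent by the logarithmic conformal mapping [2] onto a homogeneous off-critical strip, whose gaps give the exponents [3,4]. The magnetic exponent has also been calculated directly with the corner transfer matrix [5] (see [6,7] for reviews).

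Aperiodic modulations can be marginal too [8]. The layered Fredholm modulation has the surface exponents of the HvL model [9]. Karevski, Turban and Iglói [10] considered its radial version, in which the couplings are multiplied by $r$ on the circles with radii $m^p$, and made two conjectures. The first is that the local exponents are those of the HvL defect with amplitude $\alpha=\ln r/\ln m$. Their numerical estimates exceeded these values by up to about $2\times10^{-3}$, which they ascribed to logarithmic corrections. The second is that the gap-exponent relation holds for any marginal perturbation that leaves the bulk critical behaviour unchanged. We know of no later work settling either question.

In the present paper we work on the lattice of [10] and prove the following.

* The disc and the transformed strip have the same spin correlation up to a bounded factor, with no condition on the radial couplings (equation (4.5)).
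* The second conjecture is true for all marginal radial perturbations, whether or not they have a dilatation symmetry (equation (4.9)).
* The first conjecture is false for every $r\ne1$. The exact exponents are (5.4) and (5.5), and there is no logarithmic factor.
* At a given mean amplitude, no radial perturbation has a smaller magnetic exponent than the HvL defect (equation (6.1)).

We borrow the description of a tridiagonal matrix as a Stieltjes–Krein string [11] and Kingman's log-convexity argument [12]. Bidiagonal matrices have been used for the layered Ising model in [13]. The gaps of the homogeneous strip are known [14], as is the action of a single defect line on the fermions [15].

Section 2 defines the model and section 3 treats a general inhomogeneous chain. The conformal mapping is studied in section 4. The Fredholm defect is solved in section 5 and compared with the HvL defect in section 6. Section 7 deals with a perturbation of nonvanishing density, and we conclude in section 8.

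## 2. The radial perturbations

The spins lie on concentric circles with integer radii, which become continuous in the extreme anisotropic limit. The critical coupling between circles $k$ and $k+1$ is multiplied by $\lambda_k>0$. Both this system and the strip are described by a quantum chain
$$
\mathcal H=-\sum_{k=1}^{n-1}t_{2k}\,\sigma^z_k-\sum_{k=0}^{n-1}t_{2k+1}\,\sigma^x_k\sigma^x_{k+1},\qquad t_j>0. \tag{2.1}
$$
Averages are taken with the transfer operator for a full turn, $\exp(-\pi\mathcal H)$. There is no transverse field at the ends, so the spins within each end row are aligned. We study $G(n)=\langle\sigma_0^x\sigma_n^x\rangle$ and the local energy $\varepsilon(n)=\langle\sigma_0^x\sigma_1^x\rangle$.

For a disc of radius $N$ one has [5,10]
$$
n=N,\qquad t_{2k}=k,\qquad t_{2k+1}=(k+\tfrac12)\lambda_k, \tag{2.2}
$$
and $G$ is the central magnetization $m_0(N)$ with fixed boundary spins. The local exponents are defined by
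$$
m_0(N)=N^{-x_l+o(1)},\qquad \varepsilon(N)-\varepsilon(N+1)=N^{-1-x_l^e+o(1)}.
$$

As in [10], a perturbation is marginal when its total amplitude inside the radius $R$ is $O(R)$. Taking absolute values, we write this as
$$
\sup_{R\ge1}\sum_{R\le k<2R}|\ln\lambda_k|<\infty. \tag{2.3}
$$
The HvL defect, with $\lambda_k=1+\alpha/k$ at large $k$, satisfies (2.3). So does the Fredholm defect, with $\lambda_k=r$ for $k=m^p$ ($p\ge0$, integer $m\ge2$) and $\lambda_k=1$ otherwise.

In the conformal coordinate $u=1+\ln2\rho$, the bond $\lambda_k$ at radius $\rho=k+\frac12$ is located at $u_k=1+\ln(2k+1)$. The transformed perturbation is encoded in
$$
V(u)=\sum_{k:\,u_k\le u}\ln\lambda_k,\qquad u\ge0. \tag{2.4}
$$
On a periodic lattice strip of width $L$, the rows are spaced by $h=2\pi/L$ in $u$. Each bond collects the defects mapped onto it:
$$
t_{2k}=h^{-1},\qquad t_{2k+1}=h^{-1}\exp[V(kh+h)-V(kh)]. \tag{2.5}
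$$
For the Fredholm defect this gives the ladder defects of [10], spaced by $L\ln m/2\pi$. The correlation lengths of the strip are defined by $G_L(n)=e^{-n/\xi+o(n)}$ and $\varepsilon_L(n)-\varepsilon_L(n+1)=e^{-n/\xi_e+o(n)}$.

Below, $a\asymp b$ means that $a/b$ stays between two positive constants.

## 3. Corner transfer matrix study of the local magnetization

Let $B$ be the $n\times n$ matrix with diagonal $t_1,t_3,\dots$ and superdiagonal $t_2,t_4,\dots$, and let $E_1\ge\dots\ge E_n$ be its singular values. The fermion excitations of (2.1) are $2E_\nu$, and [5,6]
$$
G=\prod_\nu\tanh\pi E_\nu,\qquad \mathrm{Tr}\,e^{-\pi\mathcal H}=2^{n+1}\prod_\nu\cosh\pi E_\nu. \tag{3.1}
$$
We set $F=-\ln G$ and introduce
$$
D(z)=\prod_\nu\Big(1+\frac{z^2}{E_\nu^2}\Big),\qquad J(E)=\sum_{E_\nu<E}\ln\frac{E}{E_\nu}.
$$

*Dependence on the couplings.* Integrating by parts for each $\nu$ gives, for $\kappa>0$,
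$$
F=\int_0^\infty J\,d\mu,\qquad \ln D(\kappa)=\int_0^\infty J\,d\mu_\kappa, \tag{3.2}
$$
where $d\mu=-d[2\pi E/\sinh2\pi E]$ and $d\mu_\kappa=-d[2\kappa^2/(\kappa^2+E^2)]$. These measures have positive densities, and total masses 1 and 2.

The quantity $\Lambda_p=\ln(E_1\cdots E_p)$ is the logarithm of the norm of the matrix of $p\times p$ minors of $B$. Since $B$ is bidiagonal, each minor is zero or a product of distinct $t_j$. The norm is therefore a maximum of nonnegative combinations of such products. Hence $\Lambda_p$ is convex in the variables $\ln t_j$, and it grows by an amount between 0 and $s$ when one of them grows by $s$. Moreover $\Lambda_n=\sum_k\ln t_{2k+1}$ is linear, and
$$
J(E)=\max_{0\le p\le n}\,[(n-p)\ln E+\Lambda_p-\Lambda_n].
$$
Thus $J(E)$, and by (3.2) also $F$ and $\frac12\ln D(\kappa)$, have three properties.

(a) They are convex in the $\ln t_j$.

(b) They change by at most $\sum_j|\Delta\ln t_j|$ when the couplings are changed.

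(c) They are nondecreasing in $t_{2k}$. Letting $t_{2k}\to0$ shows that they are at least the sum of their values for the subchains $[0,k]$ and $[k,n]$.

*An integral representation.* Let $\theta=\pi/12$ and let $S$ be the sector $|\arg z|\le\theta$, including $0$. For $f$ analytic in $\mathrm{Re}\,z>0$, real on the real axis and of polynomial growth, put
$$
\mathcal I[f]=2\,\mathrm{Im}\int_{1/4}^{1/4+e^{i\theta}\infty}\frac{f(z)\,dz}{\sin2\pi z}. \tag{3.3}
$$
If $f=O(z^2)$ at the origin, the ray may start from $0$ instead, because the real segment does not contribute. For $f=\ln(1+z^2/E^2)$, rotating this ray to the imaginary axis gives $2\pi\int_E^\infty dy/\sinh2\pi y=-\ln\tanh\pi E$. Therefore
$$
F=\mathcal I[\ln D]. \tag{3.4}
$$
Using the ray from $0$ and $|\sin2\pi z|\ge\sinh(2\pi\,\mathrm{Im}\,z)$, we also have
$$
|\mathcal I[f]|\le\frac{7\zeta(3)}{(2\pi\sin\theta)^3}\,\sup_S|f/z^2|\le2\sup_S|f/z^2|. \tag{3.5}
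$$

*A product of $2\times2$ matrices.* Choose $c_j>0$ with $c_jc_{j+1}=t_j^{-2}$. The $\pm E_\nu$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $t_j$. The usual recursion for its characteristic polynomial gives $D=Q_{2n}$, where
$$
Q_j=zc_jQ_{j-1}+Q_{j-2},\qquad Q_{-1}=0,\quad Q_0=1. \tag{3.6}
$$
Equivalently, $D$ is the $(1,1)$ element of the product over $k=0,\dots,n$, ordered from right to left, of
$$
M_-(zc_{2k+1})M_+(zc_{2k}),\qquad M_+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad M_-(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}. \tag{3.7}
$$
The values of $c_0$ and $c_{2n+1}$ do not affect this element.

Cut the product at any place. Let $X(1,w)^T$ be the first column of the right part and $\tilde X(1,\tilde w)$ the first row of the left part. Each factor acts on $w$, or on $\tilde w$, as $w\to w+zc$ or $1/w\to1/w+zc$. Since $S$ is stable under addition and inversion,
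$$
w,\tilde w\in S\qquad\text{for }z\in S. \tag{3.8}
$$

*The local energy.* We have $\pi t_1\varepsilon=\partial\ln\mathrm{Tr}\,e^{-\pi\mathcal H}/\partial\ln t_1$. Vary $t_1$ through $c_1$ alone and use the product expansion of $\cosh$ in (3.1). With $R_j=c_1\partial Q_j/\partial c_1$, this gives
$$
\pi t_1\varepsilon(n)=2\sum_\kappa\big[1-R_{2n}(\kappa)/Q_{2n}(\kappa)\big],\qquad \kappa=\tfrac12,\tfrac32,\dots
$$
For $j\ge2$, $R_j$ obeys (3.6), so $R_{j+1}Q_j-R_jQ_{j+1}=(-1)^jzc_1$. Writing $D_n=Q_{2n}$, we obtain
$$
\varepsilon(n)-\varepsilon(n+1)=\frac{2c_1c_{2n+2}}{\pi t_1}\sum_\kappa\frac{\kappa^2}{D_n(\kappa)D_{n+1}(\kappa)}\asymp\frac{c_1c_{2n+2}}{D_n(\frac12)D_{n+1}(\frac12)}. \tag{3.9}
$$
The constants in the last step depend only on $t_1$. Indeed the first column of $B$ has norm $t_1$, so $E_n\le t_1$ and $D(\kappa)/D(\frac12)\ge(t_1^2+\kappa^2)/(t_1^2+\frac14)$.

## 4. Conformal mapping and gap-exponent relation

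Divide an interval $[0,U]$ into cells of lengths $\delta_0,\dots,\delta_n$, and let a function $V$ take the constant value $V_k$ on cell $k$. To this partition we associate the chain with $c_{2k}=\delta_ke^{-2V_k}$ and $c_{2k+1}=\delta_ke^{2V_k}$, that is
$$
t_{2k}=\frac1{\delta_k},\qquad t_{2k+1}=\frac{e^{V_{k+1}-V_k}}{\sqrt{\delta_k\delta_{k+1}}}. \tag{4.1}
$$
The strip (2.5) is the chain with equal cells $h$ and the function $V_L(u)=V(h\lfloor u/h\rfloor)$.

*The continuum strip.* As the cells shrink, the product (3.7) converges, locally uniformly in $z$, to the solution of
$$
X'=ze^{-2V}Y,\qquad Y'=ze^{2V}X,\qquad X(0)=1,\quad Y(0)=0. \tag{4.2}
$$
For any $V$ of bounded variation we put $D_U[V](z)=X(U)$. This is an even entire function of exponential type. It is thus equal to $\prod(1+z^2/E_\nu^2)$, where the $E_\nu^2$ are the eigenvalues of
$$
-(e^{2V}X')'=E^2e^{2V}X,\qquad X'(0)=X(U)=0. \tag{4.3}
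$$
These eigenvalues define $F_U[V]$ and $J_U[V]$, and (3.2) and (3.4) still hold. Under bounded $L^1$ convergence of $V$, the function $D_U$ converges locally uniformly. So $J_U$ converges by Hurwitz's theorem, and $F_U$ by dominated convergence in (3.4).

Properties (a)–(c) pass to the limit. The functional $J_U[V]$ is convex in $V$, the difference $|J_U[V]-J_U[W]|$ is at most the total variation of $V-W$, and $J$ is superadditive over adjacent intervals.

*Splitting a cell.* The main step is to bound the effect of cutting one cell into two parts $\delta'$ and $\delta''$. The matrices $M_\pm$ are additive in their arguments. The cut therefore only replaces one factor $M_-(b)M_+(a)$ by $M_+(a)M_-(b)$, where $a,b\in S$ and $ab=z^2\delta'\delta''$. Interpolating linearly between the two orders, with $0\le s\le1$, gives
$$
D_s=X\tilde X\,\{1+w\tilde w+aw+b\tilde w+ab\,[s+(1-s)w\tilde w]\}.
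$$
By (3.8), every term in the braces has an argument at most $4\theta=\pi/3$ in absolute value. Their sum thus has modulus at least $\frac12(1+|w\tilde w|)$. Its derivative in $s$ is $ab(1-w\tilde w)$, so
$$
|\partial_s\ln D_s|\le2|z|^2\delta'\delta'',
$$
whatever the function $V$.

The cut lowers $\sum\delta_k^2$ by exactly $2\delta'\delta''$. Refining the partition indefinitely and using (3.5), we find for the chain (4.1)
$$
|\ln D-\ln D_U[V]|\le|z|^2\sum_k\delta_k^2\quad(z\in S),\qquad |F-F_U[V]|\le2\sum_k\delta_k^2. \tag{4.4}
$$
In particular, $e^{-F_U[V]}$ is the limit of the strip correlation $G_L(n)$ when $L\to\infty$ with $nh\to U$.

*The disc.* Take the function (2.4) on $[0,u_N]$, with cells bounded by the points $u_k$. Then $\delta_0=1$ and $\delta_k=\ln[(2k+1)/(2k-1)]$. For $k\ge1$ we have $1\le k\delta_k\le1+1/(10k^2)$, whence $\sum\delta_k^2<3$.

The ratios of the couplings (2.2) to the couplings (4.1) are $k\delta_k$ and $(k+\frac12)\sqrt{\delta_k\delta_{k+1}}$, which do not involve the $\lambda_k$. The absolute values of their logarithms add up to less than $\ln2+\frac18+\frac15\zeta(2)<2$. Property (b) and (4.4) now give our first result.

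**For every $N$ and every sequence of couplings $\lambda_k>0$,**
$$
\big|\ln m_0(N)+F_{u_N}[V]\big|\le8. \tag{4.5}
$$

In the same way, $D_N(\frac12)\asymp D_{u_N}[V](\frac12)$ with absolute constants.

*Marginal perturbations.* Under (2.3), $V$ has variation at most some $A$ on every unit interval. From now on $C$ denotes constants depending only on $A$, and $z\in S$ with $|z|\ge\frac14$.

By (4.2), $w=Y/X$ satisfies $w'=z(e^{2V}-e^{-2V}w^2)$. Since $|\arg zw|\le2\theta$,
$$
|w|'\le|z|\,\big(e^{2V}-\tfrac12e^{-2V}|w|^2\big).
$$
Compare with the constant-coefficient Riccati equation on $[u-1,u]$, or start from $w(0)=0$ if $u<1$. This gives
$$
e^{-2V(u)}|w(u)|\le\sqrt2\,e^{2A}\coth(|z|/\sqrt2)\le C.
$$
Reversing $u$ and the sign of $V$ gives $e^{2V}|\tilde w|\le C$.

Cutting the interval at $s$ yields $D_{[0,U]}=D_{[0,s]}D_{[s,U]}(1+w\tilde w)$, and also $(\ln X)'=ze^{-2V}w$. Hence
$$
|\ln D_{[0,U]}-\ln D_{[0,s]}-\ln D_{[s,U]}|\le C,\qquad |\ln D_{[s,U]}|\le C|z|(U-s). \tag{4.6}
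$$
The first variation of (4.2) is
$$
\delta\ln D=2z\int_0^U\frac{e^{2V}\tilde w-e^{-2V}w}{1+w\tilde w}\,\delta V\,du,
$$
and $|1+w\tilde w|\ge1$. Interpolating linearly between two marginal functions $V$ and $W$, we get
$$
|\ln D_U[V]-\ln D_U[W]|\le C|z|\int_0^U|V-W|\,du. \tag{4.7}
$$
By (3.3), the bounds (4.6) and (4.7) hold for $F$ as well, without the factors $|z|$.

For the lattice strip with $h\le1$, both $\sum\delta_k^2$ and $\int|V-V_L|$ are at most $Ch(U+1)$. Choosing $n+1=\lfloor u_N/h\rfloor$ and combining (4.4)–(4.7), we obtain
$$
|\ln m_0(N)-\ln G_L(n)|\le C\Big(1+\frac{\ln N}{L}\Big). \tag{4.8}
$$

For the energy on the disc, Wallis' product gives $c_1c_{2N+2}\asymp N^{-1}e^{-2V(u_N)}$. By (3.9),
$$
N[\varepsilon(N)-\varepsilon(N+1)]\asymp\big[e^{V(U)}D_U[V](\tfrac12)\big]^{-2},\qquad U=u_N.
$$
On the strip, $c_1c_{2n+2}=h^2e^{-2V(nh+h)}$. So $\varepsilon_L(n)-\varepsilon_L(n+1)$ is given by the same right-hand side, up to an $L$-dependent constant and a factor $e^{O(U/L)}$. Dividing the logarithms by $\ln N\sim2\pi n/L$ proves the gap-exponent relation.

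**For every marginal radial perturbation,**
$$
\Big|x_l-\frac{L}{2\pi\xi}\Big|\le\frac CL,\qquad \Big|x_l^e-\frac{L}{2\pi\xi_e}\Big|\le\frac CL. \tag{4.9}
$$

If the limits defining the exponents or the gaps do not exist, (4.9) holds separately for the upper limits and for the lower limits.

## 5. Exact exponents of the Fredholm defect

Let $W$ satisfy $W(u+\ell)=W(u)+\alpha\ell$. By (4.6), the sequence $\ln D_{p\ell}[W]$ is additive in $p$ up to a bounded error. Such a sequence is linear up to a bounded error, so
$$
\ln D_U[W]=U\,\Gamma(z)+O(|z|)
$$
uniformly in $U$, with $\Gamma$ analytic. For real $z$, $e^{\ell\Gamma}$ is the largest eigenvalue of the matrix that propagates $(X,e^{-2W}Y)$ over one period. By (4.5) and (4.7), any marginal perturbation with $\int_0^\infty|V-W|\,du<\infty$ then has
$$
m_0(N)\asymp N^{-x_l},\quad x_l=\mathcal I[\Gamma];\qquad \varepsilon(N)-\varepsilon(N+1)\asymp N^{-1-x_l^e},\quad x_l^e=2\Gamma(\tfrac12)+2\alpha. \tag{5.1}
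$$
These two-sided bounds exclude logarithmic factors.

To evaluate $\mathcal I$, close the contour with its mirror image. If $f$ decays exponentially in $S$, the residues give $\mathcal I[f]=\sum_{n\ge1}(-1)^{n+1}f(n/2)$. Taking $f=e^{-sz}$ and expanding at $s=0$ gives $\mathcal I[1]=\frac12$ and $\mathcal I[z]=\frac18$.

For the HvL defect, $V=\alpha u+\text{const}+O(e^{-u})$ and $\Gamma=\sqrt{z^2+\alpha^2}-\alpha$. Subtracting $\Gamma(0)$ and rotating the contour, we recover the known result [5]
$$
x_{\rm HvL}(\alpha)=\max(-\alpha,0)+2\int_{|\alpha|}^\infty\frac{\sqrt{E^2-\alpha^2}}{\sinh2\pi E}\,dE, \tag{5.2}
$$
together with $x^e_{\rm HvL}=\sqrt{1+4\alpha^2}$. Equation (5.2) with $\alpha=\ln r/\ln m$ is the conjecture (3.9) of [10].

For the Fredholm defect, $V$ jumps by $\ln r$ at the points $1+\ln2+p\ln m+O(m^{-p})$. The displacements are summable, so (5.1) applies with $\ell=\ln m$ and $\alpha=\ln r/\ell$. The matrix for one period is
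$$
\begin{pmatrix}1&0\\0&r^{-2}\end{pmatrix}\begin{pmatrix}\cosh z\ell&\sinh z\ell\\ \sinh z\ell&\cosh z\ell\end{pmatrix},
$$
which leads to a dispersion relation of the Kronig–Penney type [16]:
$$
\cosh\ell(\Gamma+\alpha)=\cosh(\ln r)\,\cosh z\ell. \tag{5.3}
$$
With $\tau=(r^2-1)/(r^2+1)$, its solution is
$$
\ell\,\Gamma=z\ell+\ln\frac{1+r^{-2}}2+\ln y(m^{-2z}),\qquad y(q)=\frac{1+q+\sqrt{(1-q)^2+4\tau^2q}}2.
$$
The radicand vanishes only on $|q|=1$, and $y$ is a root of $y^2-(1+q)y+(1-\tau^2)q$ with $y(0)=1$. Hence $\ln y$ is analytic for $|q|<1$ and vanishes at $q=0$. Applying $\mathcal I$ to the three terms gives the result.

**The exponents of the radial Fredholm defect are**
$$
x_l=\frac18+\frac1{\ln m}\left[\frac12\ln\frac{1+r^{-2}}2+\sum_{n=1}^\infty(-1)^{n+1}\ln y(m^{-n})\right], \tag{5.4}
$$
$$
x_l^e=\frac2{\ln m}\,\mathrm{arccosh}\left[\frac{(r+r^{-1})(m^{1/2}+m^{-1/2})}4\right]. \tag{5.5}
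$$

The series converges geometrically. In table 1 it reproduces all the digits of the published finite-size estimates.

**Table 1.** The magnetic exponent $x_l$ ($\beta_l$ in [10]). The values of (5.4) were summed by hand. The last two columns are quoted from [10].

| $m$ | $r$ | Equation (5.4) | Finite-size estimate | HvL conjecture |
|---|---|---|---|---|
| 2 | 0.5 | 1.0010 | 1.0010 | 1.0006 |
| 2 | 0.8 | 0.3505 | 0.3505 | 0.3498 |
| 2 | 1.3 | 0.0215 | 0.0215 | 0.0208 |
| 3 | 0.5 | 0.6382 | 0.6382 | 0.6362 |
| 3 | 0.8 | 0.2546 | 0.2546 | 0.2537 |
| 3 | 1.3 | 0.0436 | 0.0436 | 0.0425 |

Equation (5.4) gives $x_l(1/r)-x_l(r)=\ln r/\ln m$, as for the HvL defect. This agrees with the shift found to high accuracy in [10].

The expansion of (5.5) is
$$
x_l^e=1+\frac{m+1}{m-1}\,\frac{(\ln r)^2}{\ln m}+O[(\ln r)^4],
$$
which differs from equation (4.14) of [10] already at second order. The argument given there replaces the periodic strip by a homogeneous one with the same shift of the critical point. This would require a period much smaller than the width, whereas their ratio is fixed at $\ln m/2\pi$.

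## 6. Comparison with the Hilhorst–van Leeuwen defect

The deviations in table 1 all have the same sign. This is a consequence of convexity. Consider any couplings with a mean amplitude $\alpha$, meaning that $\sum_{k<N}\ln\lambda_k/\ln N\to\alpha$, or $V(u)/u\to\alpha$.

By superadditivity, $J_U[\alpha u]/U$ converges to its supremum $j_\alpha(E)$. By (3.2), $x_{\rm HvL}(\alpha)\le\int j_\alpha\,d\mu$.

Fix $0<\eta<1$, let $T=\eta U$, and define $\bar V(u)=T^{-1}\int_0^TV(u+s)\,ds$ on $[0,U-T]$. Superadditivity gives $J_U[V]\ge J_{U-T}[V(\cdot+s)]$ for $0\le s\le T$. Convexity and the total variation bound then give
$$
J_U[V]\ge J_{U-T}[\bar V]\ge J_{U-T}[\alpha u]-\int_0^{U-T}|\bar V'-\alpha|\,du.
$$
Now $\bar V'=[V(u+T)-V(u)]/T$ tends to $\alpha$ uniformly as $U\to\infty$, so the integral is $o(U)$. Letting $\eta\to0$, we find $j(E):=\liminf J_U[V]/U\ge j_\alpha(E)$. Fatou's lemma and (4.5) yield the bound.

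**For any radial perturbation with mean amplitude $\alpha$,**
$$
\liminf_{N\to\infty}\frac{-\ln m_0(N)}{\ln N}\ge\int j\,d\mu\ge x_{\rm HvL}(\alpha). \tag{6.1}
$$

For marginal perturbations, the same argument with $\mu_{1/2}$ gives $x_l^e\ge\sqrt{1+4\alpha^2}$.

Both inequalities are strict for the Fredholm defect with $r\ne1$. To see this, we compare the low eigenvalues of (4.3) using Sturm's oscillation theorem. For $V=\alpha u$ and $E<|\alpha|$, a solution has at most one zero. There is thus at most one $E_\nu$ below $|\alpha|$, and $j_\alpha$ is constant on $(0,|\alpha|)$.

For the periodic Fredholm profile, (5.3) at $z=iE$ shows that a band begins at $E_0$, where
$$
\ell E_0=\arccos\frac1{\cosh\ln r}=\int_0^{|\ln r|}\frac{ds}{\cosh s}<\ell|\alpha|.
$$
For $E'$ slightly above $E_0$, the solution has a positive density of zeros, so the number of $E_\nu<E'$ grows linearly with $U$. For $E'<E<|\alpha|$ it follows that
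$$
j(E)>j(E')\ge j_\alpha(E')=j_\alpha(E).
$$
Since $\mu$ and $\mu_{1/2}$ have positive densities, both exponents exceed the HvL values for all $m$ and all $r\ne1$.

## 7. A perturbation with nonvanishing density

Equation (4.5) also applies to sequences that are marginal in the sense of [8] but violate (2.3). Take the critical period-doubling modulation $\lambda_k=r^{f_{k+1}-2/3}$ with $r\ne1$, where $f_j=1$ if the exponent of 2 in $j$ is even and $f_j=0$ otherwise. The layered system has the anisotropy exponent $z_a=\log_2(r^{1/3}+r^{-1/3})>1$ [17].

Let $b_i$ be the binary digits of $k$. The identity $\sum_{j\le k}f_j=\sum_i(-1)^i\lfloor k/2^i\rfloor$ gives, on cell $k$,
$$
V_k=\tfrac13\ln r\sum_i(-1)^ib_i.
$$
For $R=2^q$, group the cells $R\le k<2R$ into blocks of $2^p$ cells, with $p=\lfloor q/z_a\rfloor$. The number of blocks up to radius $N$ is of order $N^{1-1/z_a}$. Let $V_*$ be the first value of $V$ in a block. Summing over the last $p$ digits gives
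$$
\int e^{\pm2(V-V_*)}du\asymp2^{pz_a}/R\asymp1,
$$
both on the block and on each of its halves.

For a lower bound on $F$, use in (4.3), on one block, a trial function that is constant on the first half and has $e^{2V}X'$ constant on the second. The lowest eigenvalue is then bounded above. Each block thus contributes at least a positive constant, and $F$ is superadditive.

For an upper bound, $\tanh y\ge y/\sqrt{1+y^2}$ gives $F\le\frac12\ln D(1/\pi)$. By Gronwall's inequality, the matrix propagating $(X,e^{-2V_*}Y)$ across a block has bounded norm. Passing to the next block costs at most $2|\Delta V_*|$ in the logarithm of the norm. This is bounded by a constant times the number of binary digits that change, which is bounded on average over the blocks.

With (4.5), the two bounds give
$$
-\ln m_0(N)\asymp N^{1-1/z_a}. \tag{7.1}
$$
The disc and the continuum strip still agree, but the decay is a stretched exponential and there is no finite local exponent.

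## 8. Conclusion

For radial perturbations, conformal covariance of the central magnetization requires neither smoothness nor dilatation symmetry. The error made in passing from the lattice to the continuum strip is controlled by the sum of the squared lattice spacings in the logarithmic coordinate, and this sum converges whatever the couplings. The gap-exponent relation follows for the whole marginal class (2.3).

The exponents depend on the full profile of the perturbation, and not only on its mean amplitude. The HvL defect gives their minimum, and the Fredholm defect has the strictly larger values (5.4) and (5.5).

The proofs concern the rotation-invariant, extreme anisotropic lattice of [5,10]. They do not cover the square lattice at finite anisotropy, or angle-dependent perturbations such as the layered Fredholm defect, to which the conjecture of [10] also refers.

## References

[1] Hilhorst H J and van Leeuwen J M J 1981 *Phys. Rev. Lett.* **47** 1188

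[2] Cardy J L 1984 *J. Phys. A: Math. Gen.* **17** L385

[3] Bariev R Z and Peschel I 1991 *J. Phys. A: Math. Gen.* **24** L87

[4] Turban L 1991 *Phys. Rev.* B **44** 7051

[5] Peschel I and Wunderling R 1992 *Ann. Physik* **1** 125

[6] Iglói F, Peschel I and Turban L 1993 *Adv. Phys.* **42** 683

[7] Turban L 2023 *Condens. Matter Phys.* **26** 13101

[8] Luck J M 1993 *J. Stat. Phys.* **72** 417

[9] Karevski D, Palágyi G and Turban L 1995 *J. Phys. A: Math. Gen.* **28** 45

[10] Karevski D, Turban L and Iglói F 1995 Radial Fredholm perturbation in the two-dimensional Ising model and gap-exponent relation, arXiv:cond-mat/9505111

[11] Kac I S and Krein M G 1974 *Amer. Math. Soc. Transl.* (2) **103** 19

[12] Kingman J F C 1961 *Quart. J. Math.* **12** 283

[13] Chelkak D, Hongler C and Mahfouf R 2019 Magnetization in the zig-zag layered Ising model and orthogonal polynomials, arXiv:1904.09168

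[14] Burkhardt T W and Guim I 1987 *Phys. Rev.* B **35** 1799

[15] Oshikawa M and Affleck I 1997 *Nucl. Phys.* B **495** 533

[16] Kronig R de L and Penney W G 1931 *Proc. R. Soc.* A **130** 499

[17] Iglói F, Turban L, Karevski D and Szalma F 1997 *Phys. Rev.* B **56** 11031
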